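\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{Planar characteristics without smoothness or convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge2$ we prove that affine symplectic images of balls are the only convex bodies in $\R^{2n}$, smooth or not, with all characteristics planar, and that their boundaries are the only closed connected $C^2$ hypersurfaces with this property. We also prove the conjecture of Karasev and Sharipova on planar outer billiard trajectories. The local version of the theorem fails, and we describe all its positively curved counterexamples.
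\end{abstract}

\maketitle

\section{Introduction}

Identify $\R^{2n}$ with $\C^n$, let $J$ be the multiplication by $i$, and put $\omega(x,y)=\langle Jx,y\rangle$. The \emph{characteristics} of a hypersurface with unit normal $\nu$ are the integral curves of $J\nu$. For an arbitrary convex body $K$, with cone of outer normals $N_K(x)$ at a point $x$, a (generalized) characteristic is a Lipschitz curve $\gamma\colon\R\to\partial K$ such that
\[
|\dot\gamma(t)|=1,\quad \dot\gamma(t)\in JN_K(\gamma(t))\qquad\text{for almost all }t.
\]
A set is \emph{planar} if an affine $2$-plane contains it. An \emph{affine symplectic ball} is the image of a Euclidean ball under an affine symplectomorphism. Throughout the paper $n\ge 2$.

Karasev and Sharipova \cite[Theorem~1.3]{ks} proved that a smooth convex body of everywhere positive curvature with all characteristics planar is an affine symplectic ball. They asked whether the curvature assumption is needed \cite[Question~1.4]{ks}. We know of no later progress on this question. We show that the assumption can be dropped, together with smoothness.

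\begin{theorem}\label{thm:convex}
All characteristics of a convex body $K\subset\R^{2n}$ are planar if and only if $K$ is an affine symplectic ball.
\end{theorem}

If one keeps two derivatives, then convexity and embeddedness can be dropped instead.

\begin{theorem}\label{thm:nonconvex}
Let $M$ be a closed connected $C^2$ immersed hypersurface in $\R^{2n}$ with all characteristics planar. Then $M$ is embedded and bounds an affine symplectic ball.
\end{theorem}

Both results rest on a statement about sections and projections. Let $L$ be an affine $2$-plane whose direction $P$ is symplectic, and let $\Pi_L$ be the projection onto $L$ along the $\omega$-orthogonal complement $P^\omega$. We call $L$ a \emph{shadow plane} of $K$ if $\Pi_L(K)=K\cap L$.

\begin{theorem}\label{thm:shadow}
If every vector is parallel to some shadow plane of a convex body $K\subset\R^{2n}$, then $K$ is an affine symplectic ball.
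\end{theorem}

This is a symplectic relative of the Blaschke--Kakutani characterization of ellipsoids, a connection pointed out in \cite[Remark~3.1]{ks}. The classical theorem involves all planes through the origin, and its local version \cite{imn} involves an open set of them. Here a $(2n-2)$-parameter family is enough.

An \emph{outer billiard trajectory} of $K$ is a sequence $z_0,z_1,\dots$ such that $x_k=(z_k+z_{k+1})/2\in K$ and $z_{k+1}-z_k\in JN_K(x_k)$ for all $k$. Outside a smooth strictly convex body these are the orbits of the map introduced in \cite{tab}. It was conjectured in \cite[Conjecture~1.2]{ks}, and proved there for positive curvature, that among smooth strictly convex bodies only affine symplectic balls have all trajectories planar. The next theorem contains this conjecture.

\begin{theorem}\label{thm:outer}
A convex body $K\subset\R^{2n}$ is an affine symplectic ball if and only if every point outside some bounded set is the starting point of a planar outer billiard trajectory.
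\end{theorem}

Finally, \cite[Question~1.5]{ks} asks what happens when only the characteristics near a given one are planar, and whether positive curvature then forces a piece of an ellipsoid. It does not. Below, $F'$ and $F''$ denote the complex gradient and Hessian of a holomorphic function $F$.

\begin{theorem}\label{thm:local}
Let $M\subset\C^n$ be a closed $C^2$ hypersurface with positive curvature at a point of a characteristic $\gamma$. Assume that $\gamma$ and all nearby characteristics are planar. Then a neighborhood of $\gamma$ in $M$ has positive curvature, and its support function $h$ is given by
\begin{equation}\label{eq:local}
h\big(z-\overline{F'(z)}\big)=r\sqrt{|z|^2-|F'(z)|^2}+\re f(z).
\end{equation}
Here $r>0$, the functions $F$ and $f$ are holomorphic and homogeneous of degrees $2$ and $1$ on a $\C^*$-invariant neighborhood of a punctured complex line, and $\|F''\|<1$.

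Conversely, all characteristics of a positively curved hypersurface with such a support function are ellipses. Such a hypersurface need not lie on an ellipsoid, even if it is a part of the boundary of a smooth convex body of positive curvature.
\end{theorem}

We borrow two ideas from \cite{ks}: the passage to the difference body $K-K$, and the holonomy of the connection with horizontal spaces $P^\omega$. The rest of the argument in \cite{ks} goes through volume, capacity, and the equality cases of the Brunn--Minkowski and Blaschke--Santal\'o inequalities. We use Minty's parametrization of a subdifferential and Liouville's theorem instead. The function $F$ is what special K\"ahler geometry calls a prepotential, and Lemma~\ref{lem:Dball} below is a non-smooth counterpart of the rigidity theorems of Lu \cite{lu} and Baues and Cort\'es \cite{bc}.

\begin{remark}
Planes cannot be replaced by $3$-dimensional subspaces. For small $\epsilon\neq0$, the symplectomorphism $z\mapsto z+i\epsilon(\re z_1)^2e_1$ takes the unit ball to a smooth convex body that is not an ellipsoid, and it takes each circle $\{e^{it}z\}$ into $\C z+\R ie_1$. Also, in Theorem~\ref{thm:convex} it is not enough to have one planar characteristic through each boundary point, as the polydisc shows. For $C^1$ convex bodies this weaker assumption does suffice, by Lemma~\ref{lem:planar} and Theorem~\ref{thm:shadow}.
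\end{remark}

We do not describe the local structure when the curvature degenerates along $\gamma$, and we leave the following open.

\begin{question}
Is Theorem~\ref{thm:nonconvex} true for non-convex hypersurfaces of class $C^1$?
\end{question}

\section{Planar characteristics and shadow planes}

In this section we reduce Theorem~\ref{thm:convex} to Theorem~\ref{thm:shadow}. We use three standard facts about a finite convex function $\phi$ on a Euclidean space and its subdifferential $\partial\phi$.
\begin{itemize}
\item[(C1)] The set $\partial\phi(x)$ is the convex hull of the limits of $\nabla\phi(x_k)$, where $x_k\to x$ are points of differentiability \cite[Theorem~25.6]{rock}.
\item[(C2)] If $y(s)$ is a Lipschitz curve, then for almost all $s$ we have $\frac d{ds}\phi(y(s))=\langle u,\dot y(s)\rangle$ for \emph{every} $u\in\partial\phi(y(s))$. Indeed, $\phi(y(\cdot))-\langle u,y(\cdot)\rangle$ has a minimum at $s$.
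\item[(C3)] Every $z$ can be written uniquely as $x+u$ with $u\in\partial\phi(x)$. The map $z\mapsto x$ is Lipschitz and is a gradient (Minty \cite{minty} and Moreau; see \cite[Theorem~31.5 and the text after it]{rock}).
\end{itemize}
Since $\omega(y,Ju)=\langle y,u\rangle$, for $x\in K$ we have
\begin{equation}\label{eq:max}
v\in JN_K(x)\iff x\text{ maximizes }\omega(\cdot,v)\text{ on }K.
\end{equation}
Hence characteristics, shadow planes and outer billiard trajectories are all respected by affine symplectomorphisms. The characteristics of a Euclidean ball are circles, so the ``if'' part of Theorem~\ref{thm:convex} is clear.

Put the origin in the interior of $K$ and let $g$ be the gauge function of $K$. The inclusion $\dot\gamma\in J\partial g(\gamma)$ has a bounded upper semicontinuous right-hand side with compact convex values, so it has a solution on $\R$ through any point \cite[Chapter~2]{ac}. By (C2), $g$ is constant along solutions. Passing to arc length, we see that every point of $\partial K$ lies on a characteristic.

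\begin{lemma}\label{lem:shadow}
An affine plane $L$ with direction $P$ is a shadow plane of $K$ if and only if, for every $v\in P$, the maximum of $\omega(\cdot,v)$ on $K$ is attained at a point of $L$. The set of shadow planes is compact.
\end{lemma}

\begin{proof}
The stated condition forces $P$ to be symplectic. Otherwise $\omega(\cdot,v)$ is constant on $L$, and the condition for $\pm v$ makes it constant on $K$. For symplectic $P$, the functions $\omega(\cdot,v)$ with $v\in P$ are invariant under $\Pi_L$ and give all affine functions on $L$ up to constants. So the condition says that $\Pi_L(K)$ and $K\cap L$ have the same support function. It is a closed condition on planes meeting $K$, which gives compactness.
\end{proof}

Below, $\partial(K\cap L)$ is the boundary relative to $L$.

\begin{lemma}\label{lem:planar}
The planar characteristics of $K$ are exactly the suitably oriented curves $\partial(K\cap L)$, where $L$ is a shadow plane.
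\end{lemma}

\begin{proof}
Let $L$ be a shadow plane, and let $\gamma$ run along $\partial(K\cap L)$ in the direction that is positive for $\omega$. Then $\gamma(t)$ maximizes $\omega(\cdot,\dot\gamma(t))$ on $K\cap L$, hence on $K$. By \eqref{eq:max}, $\gamma$ is a characteristic.

Conversely, let a characteristic $\gamma$ lie in a plane $L$ with direction $P$. If $K$ contains the ball of radius $r$ about the origin, then $\omega(\gamma,\dot\gamma)\ge r$ by \eqref{eq:max}. If $\omega|_P$ vanished, or if $\gamma$ lay in a line, then $\omega(\gamma,\dot\gamma)$ would be the derivative of the bounded function $\omega(\gamma(0),\gamma(t))$, which is impossible. So $P$ is symplectic and $C=K\cap L$ is two-dimensional.

For almost all $t$, the point $\gamma(t)$ maximizes on $C$ the non-constant function $\omega(\cdot,\dot\gamma(t))$. Hence $\gamma\subset\partial C$, and for an interior point $a$ of $C$ the quantity $\omega(\gamma-a,\dot\gamma)$ has a positive lower bound. Thus $\gamma$ goes around the whole of $\partial C$. The half-planes $\{y\in L:\omega(y-\gamma(t),\dot\gamma(t))\le0\}$, for these $t$, support $C$ at a dense set of boundary points, so their intersection is $C$. By \eqref{eq:max} each of them contains $\Pi_L(K)$. Hence $\Pi_L(K)=C$.
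\end{proof}

\begin{lemma}\label{lem:every}
If all characteristics of $K$ are planar, then every vector is parallel to a shadow plane.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:planar}, for each $x\in\partial K$ there is a shadow plane $L(x)$ with $x\in\partial(K\cap L(x))$. It is unique: otherwise we could arrive at $x$ in one plane and leave in another, obtaining a non-planar characteristic. Every vector lies in some cone $JN_K(x)$, so it suffices to show that this cone is parallel to $L(x)$.

A supporting line of $K\cap L(x)$ at $x$ gives a nonzero vector of $JN_K(x)$ parallel to $L(x)$. This settles the case when $g$ is differentiable at $x$, since the cone is then a ray. In general, (C1) and the homogeneity of $g$ show that $N_K(x)$ is the convex cone generated by the nonzero limits $u=\lim\nabla g(x_k)$, where $x_k\in\partial K$ and $x_k\to x$. A subsequence of $L(x_k)$ converges to a shadow plane $L$ that contains $x$ and is parallel to $Ju$. As $x$ maximizes $\omega(\cdot,Ju)$, it lies in $\partial(K\cap L)$. So $L=L(x)$, and $Ju$ is parallel to $L(x)$.
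\end{proof}

\section{Every vector is parallel to a shadow plane}

Here we prove Theorem~\ref{thm:shadow} in a series of lemmas, assuming its hypothesis throughout. Together with Lemma~\ref{lem:every}, this proves Theorem~\ref{thm:convex}.

Let $D=K-K$, let $\|\cdot\|$ be the norm with unit ball $D$, and put $\phi=\frac12\|\cdot\|^2$. Call a symplectic plane $P$ through the origin \emph{contractive} if $\|\Pi_P\|\le1$, that is, if it is a shadow plane of $D$. The direction $P$ of a shadow plane $L$ of $K$ is contractive, since $\Pi_P(x-x')=\Pi_Lx-\Pi_Lx'$. So every vector lies in a contractive plane. Consider
\[
\N=\{(x,v): -Jv\in\partial\phi(x)\}.
\]
For $x\ne0$, the condition $(x,v)\in\N$ means that $x/\|x\|$ maximizes $\omega(\cdot,v)$ on $D$ and $\omega(x,v)=\|x\|^2$. If $P$ is contractive, then $\N\cap(P\times P)$ is the analogous set for the planar body $D\cap P$. In particular,
\begin{equation}\label{eq:partner}
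\text{for every $x$ in a contractive plane $P$ there is $v\in P$ with $(x,v)\in\N$.}
\end{equation}

\begin{lemma}\label{lem:span}
If $(x,v)\in\N$ and $x\neq0$, then $x$ and $v$ span a contractive plane.
\end{lemma}

\begin{proof}
If $\phi$ is differentiable at $x$, then $v$ is unique and the claim follows from \eqref{eq:partner}. In general, the projection onto the span of $x$ and $v$ is
\begin{equation}\label{eq:proj}
y\mapsto \|x\|^{-2}\big(\omega(y,v)\,x+\omega(x,y)\,v\big).
\end{equation}
This operator is continuous in $(x,v)$ and is linear in $v$ for fixed $x$. By (C1) it is a convex combination of limits of operators of norm at most $1$.
\end{proof}

By (C3), the set $\N$ is parametrized by $z=x-Jv\in\C^n$, and $x(z)$ and $v(z)$ are Lipschitz. For $z\ne0$ we have $x(z)\neq0$; let $P(z)$ be the span of $x(z)$ and $v(z)$. By \eqref{eq:proj}, the projection $\Pi_{P(z)}$ is locally Lipschitz on $\C^n\setminus\{0\}$. This is all the regularity we need.

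\begin{lemma}\label{lem:transport}
Any two of the sections $D\cap P(z)$ are related by a linear symplectic isomorphism of their planes.
\end{lemma}

\begin{proof}
Take a smooth path $z(s)$ in $\C^n\setminus\{0\}$ and write $\Pi=\Pi_{P(z(s))}$. Consider the linear equation $\dot y=(\dot\Pi\Pi-\Pi\dot\Pi)y$, whose coefficients are bounded and measurable. From $\Pi^2=\Pi$ we get $\dot\Pi=\dot\Pi\Pi+\Pi\dot\Pi$ and $\Pi\dot\Pi\Pi=0$. It follows that $\Pi y$ is a solution whenever $y$ is. So a solution starting in $P(z(0))$ satisfies $y\in P(z(s))$ for all $s$, and $\dot y\in\ker\Pi=P(z(s))^\omega$ for almost all $s$.

Therefore $\omega(y_1,y_2)$ is constant for any two such solutions. Choose $v\in P(z(s))$ with $(y(s),v)\in\N$, using \eqref{eq:partner}. Then (C2) gives $\frac d{ds}\phi(y)=\omega(\dot y,v)=0$ almost everywhere. Thus the flow of the equation restricts to the required isomorphism.
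\end{proof}

The next step is a topological reduction of the structure group, as in \cite{gromov} and \cite{ks}.

\begin{lemma}\label{lem:ellipses}
The sections $D\cap P(z)$ are ellipses of the same symplectic area.
\end{lemma}

\begin{proof}
Fix one section $C=D\cap P_0$. The group $G$ of linear symplectic maps of $P_0$ preserving $C$ is compact, so we can identify $P_0$ with $\C$ in such a way that $G$ acts by rotations. If $G$ is infinite, then $C$ is a disc, and Lemma~\ref{lem:transport} finishes the proof.

Suppose that $G$ has finite order $k$. For $z\ne0$ choose a linear symplectic $T\colon P(z)\to P_0$ taking $D\cap P(z)$ to $C$, and put
\[
\Theta(z)=\big(Tx(z)\big)^k\in\C\setminus\{0\}.
\]
This does not depend on $T$. It is also continuous in $z$. Indeed, if $z_j\to z$, then the operators $T_j\Pi_{P(z_j)}$ map $D$ onto $C$, so they are bounded, and each of their limit points restricts to an admissible $T$ on $P(z)$.

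The pairs $(x,v)\in\N\cap(P_0\times P_0)$ with $\|x\|=1$ form a loop: $x$ goes once around $\partial C$, pausing at the corners while $v$ runs through the supporting directions. On this loop we may take $T=\mathrm{id}$, so $\Theta$ has winding number $\pm k\neq0$. This is impossible, because $\C^n\setminus\{0\}$ is simply connected.
\end{proof}

The following general observation will be used again in Section~\ref{sec:local}. We write $a\cdot b=\sum a_jb_j$.

\begin{lemma}\label{lem:holo}
Let $\Omega\subset\C^n$ be open and $\C^*$-invariant. Let $w\colon\Omega\to\C^n$ be locally Lipschitz, with $dw$ symmetric almost everywhere and $w(\lambda z)=\bar\lambda w(z)$ for $\lambda\in\C^*$. Then $\bar w=F'$ for a holomorphic function $F$, homogeneous of degree $2$.
\end{lemma}

\begin{proof}
The complex-linear part $E=\frac12(dw-J\,dw\,J)$ of $dw$ is symmetric almost everywhere. Differentiating the homogeneity relation with $\lambda=e^{-i\pi/4}$ gives $E(\lambda z)=JE(z)$. But if $E$ is symmetric and commutes with $J$, then $JE$ is skew-symmetric. Hence $E=0$ almost everywhere, and the locally Lipschitz map $\bar w$ is holomorphic. The symmetry of $dw$ now means that the complex Jacobian matrix of $\bar w$ is symmetric. By Euler's identity, $F=\frac12z\cdot\bar w$ has $F'=\bar w$.
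\end{proof}

\begin{lemma}\label{lem:Dball}
The body $D$ is the image of a Euclidean ball under a linear symplectic map.
\end{lemma}

\begin{proof}
Rescale $K$ so that the ellipses of Lemma~\ref{lem:ellipses} have area $\pi$. Identify $P=P(z)$ symplectically with $\C$ so that $D\cap P$ is the unit disc. Then $\N\cap(P\times P)$ becomes $\{(x,ix)\}$. Consequently $\N$ is invariant under the rotations
\begin{equation}\label{eq:rot}
(x,v)\mapsto(x\cos t+v\sin t,\ v\cos t-x\sin t).
\end{equation}
Such a rotation multiplies $z=x-Jv$ by $e^{it}$ and $w=x+Jv$ by $e^{-it}$. Since $\N$ is also a cone, the map $w(z)=2x(z)-z$ satisfies $w(\lambda z)=\bar\lambda w(z)$. By (C3) it is a Lipschitz gradient. By Lemma~\ref{lem:holo}, the map $\bar w$ is holomorphic on $\C^n$, and so it is linear by Liouville's theorem.

Thus $\N$ is a $2n$-dimensional linear subspace. It projects onto the first factor, so it is the graph $v=jx$ of a linear map. Then $\nabla\phi=-Jj$, so $\omega(x,jy)$ is a symmetric form with $\omega(x,jx)=\|x\|^2$. Taking $t=\pi/2$ in \eqref{eq:rot} gives $j^2=-1$. Hence $j$ is an $\omega$-compatible complex structure, and in a unitary basis for $j$ the body $D$ is the unit ball.
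\end{proof}

It remains to return from $D$ to $K$.

\begin{lemma}
If $D$ is a Euclidean ball, then so is $K$.
\end{lemma}

\begin{proof}
By \eqref{eq:partner}, the contractive planes are now complex lines. So every complex line is the direction of a shadow plane of $K$. Since $K-K$ is strictly convex, so is $K$, and its support function $h$ is $C^1$ away from the origin.

Fix $u\neq0$ and a shadow plane $b+\C u$. The point $\nabla h(e^{it}u)$ is the only maximizer of $\omega(\cdot,Je^{it}u)$ on $K$, so it lies in $b+\C u$. The Fourier coefficients
\[
h_k(u)=\frac1{2\pi}\int_0^{2\pi}e^{-ikt}h(e^{it}u)\,dt
\]
satisfy $h_k(e^{it}u)=e^{ikt}h_k(u)$, and for $\xi\perp\C u$ we obtain
\[
dh_k|_u(\xi)=\frac1{2\pi}\int_0^{2\pi}e^{-ikt}\langle b,e^{it}\xi\rangle\,dt .
\]
This is zero for $k\ne\pm1$, and it equals $\frac12\bar b\cdot\xi$ for $k=1$.

For $k\ne\pm1$ it follows that $h_k$ is constant along the great circles $u\cos s+\xi\sin s$, where $u$ and $\xi\perp\C u$ are unit vectors. Chains of such circles connect the unit sphere: $u$ is joined to $e^{it}u$ through $\xi$, and every unit vector lies on such a circle through some $e^{it}u$. Hence $h_0(u)=r|u|$ for a constant $r$, and $h_k=0$ for $|k|\ge2$.

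The differential of $h_1$ is complex-linear on $\C u$ by homogeneity, and on $(\C u)^\perp$ by the formula above. So $h_1$ is holomorphic and homogeneous of degree $1$, hence linear. Therefore $h=r|u|+2\re h_1$ is the support function of a ball.
\end{proof}

This completes the proofs of Theorems~\ref{thm:shadow} and~\ref{thm:convex}.

\section{All characteristics of a closed hypersurface are planar}

To prove Theorem~\ref{thm:nonconvex}, we show that planarity forces convexity. Let $M$ be a closed $C^2$ immersed hypersurface with a unit normal field $\nu$. The field $X=J\nu$ is $C^1$, and its flow $\Phi_t$ preserves $\omega|_M$. The second fundamental form is
\[
\II(\xi,\eta)=\langle d\nu(\xi),\eta\rangle=\omega(\eta,dX(\xi)).
\]
Call a point \emph{positive} if $\II$ is positive definite there.

\begin{lemma}\label{lem:curv}
Let $x_0$ be a positive point, and assume that the characteristics through all points near $x_0$ are planar. Then the characteristic $\gamma$ through $x_0$ is an ellipse of symplectic area $\pi\rho>0$, and all its points are positive. The Gauss curvature of $M$ along $\gamma$ is at least $\rho\,d^{-2n-1}$, where $d$ is the diameter of $M$ in $\R^{2n}$.
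\end{lemma}

\begin{proof}
Write $\gamma(t)=\Phi_t(x_0)$. At $x_0$ we have $\omega(\dot\gamma,\ddot\gamma)=\II(X,X)>0$. So $\gamma$ spans a plane $L$ with symplectic direction $P$. Put $W=P^\omega$. Along $\gamma$ we have $TM=X^\omega=\R X\oplus W$. This splitting is $\II$-orthogonal, because $\II(X,\xi)=\omega(\xi,\ddot\gamma)=0$ for $\xi\in W$.

For $x$ near $x_0$, the plane of the characteristic through $x$ is spanned by the points $\Phi_{t}(x)$ for three fixed values of $t$. So it is the graph of an affine map $\psi_x\colon L\to W$, which is $C^1$ in $x$ and vanishes for $x=x_0$. For $p\in L$ and $\xi\in W$, let $A(p)\xi$ be the derivative of $x\mapsto\psi_x(p)$ at $x_0$ in the direction $\xi$. The operator $A(p)\colon W\to W$ is an \emph{affine} function of $p$. Differentiating the identity $\Phi_t(x)-\Pi_L\Phi_t(x)=\psi_x(\Pi_L\Phi_t(x))$, we get
\[
d\Phi_t(\xi)\equiv A(\gamma(t))\,\xi\pmod X.
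\]
Write $A$ for $A(\gamma(t))$. The invariance of $\omega|_M$ and the equation $\frac d{dt}d\Phi_t(\xi)=dX(d\Phi_t(\xi))$ give
\begin{equation}\label{eq:A}
\omega(A\xi,A\eta)=\omega(\xi,\eta),\qquad \II(A\xi,A\eta)=\omega(A\eta,\dot A\xi)\qquad(\xi,\eta\in W).
\end{equation}

By the second identity, $\dot A$ is invertible at $x_0$. Since $W\neq0$, we can choose $\xi,\eta$ with $\omega(\dot A\xi,\dot A\eta)\ne0$ there. Then $p\mapsto\omega(A(p)\xi,A(p)\eta)$ is a polynomial on $L$ of degree exactly $2$, and it is constant on $\gamma$. So $\gamma$ lies on a conic. This conic is non-degenerate, since $\gamma$ is curved at $x_0$. As $\gamma$ has unit speed for all $t\in\R$ and is bounded, it is an ellipse.

Reparametrize it, keeping the orientation, as $\gamma(\theta)=c+a\cos\theta+b\sin\theta$. Put $\rho=\omega(a,b)>0$ and $\sigma=|\gamma'|\le d$. Then $\sigma\,\II(\gamma',\gamma')=\omega(\gamma',\gamma'')=\rho$, and
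\[
A=A_0+B(\theta),\qquad B(\theta)=B_1\cos\theta+B_2\sin\theta,\qquad A'(\theta)=B(\theta+\pi/2).
\]
Averaging the first identity of \eqref{eq:A} over $\theta$ and $\theta+\pi$ shows that $\omega(B\xi,B\eta)$ does not depend on $\theta$. Taking the top exterior power, we see that $\det B=\det A'$ is a constant $\delta$.

Fix a symplectic basis $(e_j)$ of $W$. In this basis the symmetric form
\[
Q_\theta(\xi,\eta)=\omega(A\eta,A'\xi)=\sigma\,\II(A\xi,A\eta)
\]
has determinant $\det A\det A'=\delta$. It is positive definite at $x_0$. So $\delta>0$, and $Q_\theta$ is positive definite for all $\theta$. Hence all points of $\gamma$ are positive. Moreover, the form
\[
\tfrac12(Q_\theta+Q_{\theta+\pi})(\xi,\eta)=\omega(B\eta,B'\xi)
\]
has determinant $\delta^2$. The function $\log\det$ is concave on positive definite forms, so $\delta^2\ge\delta$, that is, $\delta\ge1$.

In the basis $\gamma',Ae_1,\dots,Ae_{2n-2}$ of $TM$, the form $\II$ has determinant $\rho\delta\sigma^{1-2n}$. This basis spans Euclidean volume $\sigma$, because modulo $X$ the vectors $Ae_j$ form a symplectic basis of $(\C\nu)^\perp$. So the Gauss curvature equals $\rho\delta\sigma^{-2n-1}\ge\rho\,d^{-2n-1}$.
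\end{proof}

The lemma applies equally to the points near $x_0$. The resulting ellipses depend on the point in a $C^1$ way, since each is determined by five of its points. A path of them sweeps out a cylinder on which $\omega$ vanishes. By the Stokes formula, \emph{their area $\pi\rho$ is locally constant}, as in \cite[Lemma~3.2]{ks}.

\begin{proof}[Proof of Theorem~\ref{thm:nonconvex}]
Let $\widetilde M$ be the double cover of $M$ formed by its unit normals. A point farthest from the origin, taken with the normal pointing away from the origin, is positive. Let $U$ be its connected component in the open set of positive points of $\widetilde M$. By Lemma~\ref{lem:curv}, $U$ is a union of elliptic characteristics. They all have the same area, so the Gauss curvature has a positive lower bound on $U$. At a limit point of $U$, the form $\II$ is therefore positive semidefinite and non-degenerate. Hence $U$ is closed, and it is a whole component of $\widetilde M$.

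By Hadamard's theorem, a closed connected immersed hypersurface of dimension at least $2$ with positive definite second fundamental form is embedded as the boundary of a convex body. So $U$ is embedded in this way, and the covering $U\to M$ is one-to-one. Now apply Theorem~\ref{thm:convex}.
\end{proof}

\section{Characteristics are planar only locally}\label{sec:local}

This section contains the proof of Theorem~\ref{thm:local}: first the description, then its converse, and then an example.

By the previous section, $\gamma$ has a neighborhood consisting of positive points and foliated by ellipses of the same area $\pi r^2$. The Gauss map is a local diffeomorphism there and is injective on $\gamma$. So it is injective on a smaller neighborhood, which we take to be a union of ellipses. Its support function $h$ is a $C^2$ function on the cone of its normals, and $x=\nabla h(u)$ is the point with normal $u$.

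Let $c$ be the center of the ellipse through $x$. The point with normal $-u$ is $2c-x$. So the even and odd parts $h_\pm(u)=\frac12(h(u)\pm h(-u))$ satisfy
\[
\nabla h_+=x-c,\qquad \nabla h_-=c.
\]
Here $h_+(u)=\omega(x-c,Ju)>0$, and the Hessian of $h_+$ is positive semidefinite with kernel $\R u$. Hence $q=h_+^2/(2r^2)$ has a positive definite Hessian $S$. Put
\[
y=\nabla q(u),\qquad z=\tfrac12(y+u),\qquad w=\tfrac12(y-u).
\]
The map $u\mapsto z$ is a homogeneous local diffeomorphism.

Parametrize one of the ellipses as $x(\theta)=c+a\cos\theta+b\sin\theta$, and normalize the normal by $Ju=x'(\theta)$. Then $h_+(u)=\omega(a,b)=r^2$, so $y=x-c$. As $\theta$ grows by $t$, the pair $(y,Ju)$ rotates as in \eqref{eq:rot}, so $z$ is multiplied by $e^{it}$ and $w$ by $e^{-it}$. Thus the normals along each ellipse are mapped bijectively onto a punctured complex line. After shrinking the neighborhood, $z$ is a coordinate on the cone of normals, and $w(\lambda z)=\bar\lambda w(z)$. The differential $dw=(S-1)(S+1)^{-1}$ is symmetric and has norm less than $1$. Lemma~\ref{lem:holo} gives $w=\overline{F'(z)}$ with $\|F''\|<1$. Since $u=z-w$ and $2q=\langle y,u\rangle=|z|^2-|w|^2$, the function $h_+$ is the first term of \eqref{eq:local}.

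Now regard $h_-$ as a function of $z$. Then
\begin{equation}\label{eq:beta}
dh_-=\langle c,dz-dw\rangle=\re(\beta\cdot dz),\qquad \beta=\bar c-F''c.
\end{equation}
Both $c$ and $F''$ are constant on complex lines, and hence so is $\beta$. Therefore $f(z)=h_-(z)-ih_-(iz)$ satisfies $df=\beta\cdot dz$. So $f$ is holomorphic and homogeneous of degree $1$, with $\re f=h_-$. This proves \eqref{eq:local}.

Conversely, let $h$ be given by \eqref{eq:local}, and put $w=\overline{F'(z)}$, $u=z-w$, $q=\frac12(|z|^2-|w|^2)$. Euler's identity $F''z=F'$ gives $\langle w,dz\rangle=\langle z,dw\rangle$, so $dq=\langle z+w,du\rangle$. As in \eqref{eq:beta}, $d\re f=\langle c,du\rangle$, where $c$ solves $\bar c-F''c=f'$. The solution is unique because $\|F''\|<1$, and so it is constant on complex lines. Hence the point with normal $u$ is
\[
\nabla h(u)=c+\frac{r}{\sqrt{2q}}\,(z+w).
\]
When $z$ is replaced by $e^{it}z$, the values $c$ and $q$ do not change, and $w$ becomes $e^{-it}w$. So this point traces an ellipse with velocity proportional to $J(z-w)=Ju$, which is a characteristic.

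\begin{example}
Let $\chi$ be a smooth $\C^*$-invariant function on $\C^n\setminus\{0\}$, equal to $1$ near the first coordinate axis and to $0$ near the hyperplane $u_1=0$. For small $\epsilon>0$,
\[
h(u)=|u|+\epsilon\chi(u)\re\frac{u_2^2}{u_1}
\]
is the support function of a smooth convex body of positive curvature. Near the first axis it has the form \eqref{eq:local} with $F=0$. So the unit circle of this axis and all nearby characteristics are planar. The odd part of the support function of an ellipsoid is linear, whereas $\re(u_2^2/u_1)$ is not. Hence no neighborhood of this circle lies on an ellipsoid, and the proof of Theorem~\ref{thm:local} is complete.
\end{example}

Near the circle, this hypersurface is a tube around a complex parabola. Tubes around complex submanifolds are the standard examples in the theory of Hopf hypersurfaces; see \cite{cr}.

\section{Distant outer billiard trajectories are planar}

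Here we deduce Theorem~\ref{thm:outer} from Theorem~\ref{thm:shadow}. Far from the body, the square of the outer billiard map is known to follow a Hamiltonian flow determined by $K-K$; see \cite{act} for the smooth, positively curved case. We need only a crude form of this fact, which holds for every convex body.

Note first that every point $z$ starts a trajectory. Indeed, the map sending $x\in K$ to the point of $K$ nearest to $x-J(x-z)$ has a fixed point by Brouwer's theorem, and there $x-z\in JN_K(x)$. For a Euclidean ball centered at the origin, a trajectory stays in the complex line $\C z_0$. This gives the ``only if'' part of the theorem.

For the converse, let $K$ contain the ball of radius $r$ about the origin and lie in the ball of radius $R$. The constants below depend only on $r$ and $R$.

\begin{lemma}\label{lem:turn}
Let a trajectory with sufficiently large $|z_0|$ lie in a plane with direction $P$. Then every unit vector of $P$ is within $O(1/|z_0|)$ of the direction of one of the vectors $x_k-z_k$.
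\end{lemma}

\begin{proof}
By \eqref{eq:max}, $\omega(z_k,x_k)=\omega(x_k,x_k-z_k)\ge r|x_k-z_k|$. Since $z_{k+2}-z_k=2(x_{k+1}-x_k)$, we have $|z_{k+2}-z_k|\le4R$ and
\[
\omega(z_{k+2},z_k)=2\omega(z_k,x_k)+2\omega(z_{k+1},x_{k+1})-4\omega(x_k,x_{k+1})\ge4r|z_k|-O(1).
\]
Put $\zeta_j=z_{2j}-x_0\in P$. As long as $|\zeta_j|$ exceeds a certain constant,
\[
|\zeta_{j+1}-\zeta_j|\le4R,\qquad\omega(\zeta_{j+1},\zeta_j)\ge r|\zeta_j|.
\]
So these vectors always turn in the same direction in $P$. Since $|\omega|$ is at most the Euclidean area, the angle $\theta_j$ between $\zeta_j$ and $\zeta_{j+1}$ satisfies
\[
\frac r{2|\zeta_j|}\le\theta_j\le\frac{8R}{|\zeta_j|},\qquad\text{and hence}\qquad
\left|\log\frac{|\zeta_{j+1}|}{|\zeta_j|}\right|\le\frac{8R}{|\zeta_j|}\le\frac{16R}r\,\theta_j.
\]
By induction, $|\zeta_j|$ stays within a constant factor of $|\zeta_0|$ until the total angle exceeds $2\pi$. So for large $|z_0|$ the vectors $\zeta_j$ complete a full turn in steps of size $O(1/|z_0|)$. It remains to note that $x_{2j}-z_{2j}=-\zeta_j+O(1)$.
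\end{proof}

Fix a unit vector $v$. For large $t$, let $L_t$ be the plane of a planar trajectory starting at $z_0=tv$. These planes meet $K$, so along some sequence $t\to\infty$ they converge to a plane $L$, which is parallel to $v$. By Lemma~\ref{lem:turn}, every unit vector $v'$ parallel to $L$ is a limit of directions of vectors $x_k-z_k$ of these trajectories. The function $\omega(\cdot,x_k-z_k)$ attains its maximum on $K$ at $x_k\in L_t$. In the limit, $\omega(\cdot,v')$ attains its maximum on $K$ at a point of $L$. By Lemma~\ref{lem:shadow}, $L$ is a shadow plane. Since $v$ was arbitrary, Theorem~\ref{thm:shadow} shows that $K$ is an affine symplectic ball. This proves Theorem~\ref{thm:outer}.

\begin{thebibliography}{99}

\bibitem{act} P.~Albers, A.~Chavez Caliz, and S.~Tabachnikov. Outer symplectic billiard map at infinity. \emph{J. Mod. Dyn.}, 22:321--343, 2026. arXiv:2508.15142.

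\bibitem{ac} J.-P.~Aubin and A.~Cellina. \emph{Differential Inclusions}. Springer, 1984.

\bibitem{bc} O.~Baues and V.~Cort\'es. Proper affine hyperspheres which fiber over projective special K\"ahler manifolds. arXiv:math/0205308, 2002.

\bibitem{cr} T.~E.~Cecil and P.~J.~Ryan. Focal sets and real hypersurfaces in complex projective space. \emph{Trans. Amer. Math. Soc.}, 269:481--499, 1982.

\bibitem{gromov} M.~Gromov. On a geometric hypothesis of Banach. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 31:1105--1114, 1967.

\bibitem{imn} S.~Ivanov, D.~Mamaev, and A.~Nordskova. Local Blaschke--Kakutani ellipsoid characterization and Banach's isometric subspaces problem. \emph{J. Funct. Anal.}, 289:111063, 2025.

\bibitem{ks} R.~Karasev and A.~Sharipova. Convex bodies with all characteristics planar. arXiv:2209.06325, 2022.

\bibitem{lu} Z.~Lu. A note on special K\"ahler manifolds. \emph{Math. Ann.}, 313:711--713, 1999.

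\bibitem{minty} G.~J.~Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{rock} R.~T.~Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{tab} S.~Tabachnikov. On the dual billiard problem. \emph{Adv. Math.}, 115:221--249, 1995.

\end{thebibliography}

\end{document}
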